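# Failure of the Liouville theorem for the steady Navier–Stokes equations on wedges and cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider unforced steady Navier–Stokes flows that have finite Dirichlet integral and come to rest at infinity. In the plane, and in the half-plane with Navier's perfect-slip condition, such flows are known to vanish. We prove that this Liouville theorem is false on wedges of opening slightly larger than $\pi$, and on every smooth rounding of a wedge of opening between $\pi$ and $5\pi/4$. It is also false for the no-slip exterior problem on flat cones of angle slightly larger than $2\pi$, and on complete surfaces arbitrarily close to the Euclidean plane.

The solutions draw their energy from infinity. We construct them with a barrier for the vorticity that depends on the unknown stream function. A matching rigidity theorem shows that the decay rate $|x|^{-1/5}$, and with it the angle $5\pi/4$, is critical for flows whose vorticity has one sign.

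## 1. Introduction

This paper concerns the homogeneous steady Navier–Stokes problem

$$
\begin{aligned}
-\Delta u+(u\cdot\nabla)u+\nabla p&=0,\qquad \operatorname{div}u=0&&\text{in }\Omega,\\
u\cdot n&=0,\qquad \tau\cdot(Du)n=0&&\text{on }\partial\Omega,
\end{aligned}\tag{1.1}
$$

in the class of velocities satisfying

$$
\int_\Omega|\nabla u|^2<\infty,\qquad u(x)\to0\quad\text{as }|x|\to\infty. \tag{1.2}
$$

Here $Du$ is the symmetric gradient, and $n,\tau$ are the unit normal and tangent. The domain is either the wedge

$$
\Omega_\theta=\{|x|e^{i\varphi}:|x|>0,\ 0<\varphi<\theta\},\qquad \theta\in(0,2\pi)\setminus\{\pi\},
$$

or a *rounded wedge* of opening $\theta$. By this we mean a domain bounded by one smooth curve that agrees with $\Omega_\theta$ outside a disc. The Liouville problem asks whether (1.1) and (1.2) force $u=0$.

### 1.1. Motivation

Formally, multiplying (1.1) by $u$ gives $Du=0$. However, (1.2) does not control the energy flux through large circles, which is cubic in $u$. The same obstacle leaves the Liouville problem open in $\mathbb R^3$ [6, Remark X.9.4]. It is also open in plane exterior domains with no slip, where it goes back to Amick [1]; see [12, 18].

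In several related geometries the answer is positive. Gilbarg and Weinberger [8] proved that solutions in $\mathbb R^2$ with finite Dirichlet integral are constant. Wang and Wang [16] obtained the same conclusion for (1.1) in the half-plane. Sun and Zhang [14] treated the half-plane with a nonzero constant boundary velocity. Wu [17] proved a Liouville theorem for axisymmetric slip flows in a three-dimensional cone, assuming either no swirl or a one-sided bound on the radial velocity. For slabs with slip see [9].

Nonzero solutions with zero boundary data are known in aperture domains [10] and on the hyperbolic plane [3]. In both cases they already occur for the linear Stokes system.

We show that the answer for (1.1) is negative, although the Stokes problem has only the zero solution. For $\theta>\pi$ the potential flow

$$
U=\nabla^\perp\big(|x|^{\pi/\theta}\sin(\pi\varphi/\theta)\big),\qquad \nabla^\perp=(\partial_2,-\partial_1),
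$$

decays, and its Dirichlet integral converges at infinity. It does not solve the problem: it is not in $H^1$ near a sharp tip, and its counterpart in a rounded wedge violates the stress condition. We correct it by a wake along the downstream wall.

The difficulty is that this wake travels in a flow whose speed tends to zero. Write $\theta=(1+\mu)\pi$, and let $\xi+i\eta$ be a conformal coordinate with values in the upper half-plane. The wake has width $\xi^{1/2}$ and vorticity of order $\xi^{-1}$. It changes the velocity by a relative amount $\xi^{2\mu-1/2}$, which decays exactly when $\mu<1/4$.

This threshold is familiar in boundary-layer theory. It corresponds to the end $\beta=-1/2$ of the range of Falkner–Skan wakes [13]; see also [11] for wakes in nonuniform flows. To treat the full equations we use the stream function as a variable, as von Mises did for Prandtl's equation, but only inside a supersolution.

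### 1.2. D-solutions and main results

Let $\mathcal D(\Omega)$ consist of the solenoidal fields that are $H^1$ on bounded parts of $\Omega$ and satisfy $\nabla u\in L^2(\Omega)$ and $u\cdot n=0$. A *D-solution* of (1.1) is a field $u\in\mathcal D(\Omega)$ such that

$$
2\int_\Omega Du:Dv+\int_\Omega (u\cdot\nabla u)\cdot v=0\qquad\text{for all }v\in\mathcal D(\Omega)\text{ with bounded support}. \tag{1.3}
$$

**Theorem 1.1 (Wedges).** *There is $\mu_0>0$ with the following property. For $\pi<\theta<(1+\mu_0)\pi$ and every $\Lambda>0$ there is a D-solution in $\Omega_\theta$ with*

$$
u=\Lambda U+o(|U|)\qquad\text{as }|x|\to\infty. \tag{1.4}
$$

*It is continuous on $\overline{\Omega_\theta}$, smooth away from the tip, and zero at the tip. In particular, it is a nonzero solution of (1.1), (1.2).*

**Theorem 1.2 (Rounded wedges).** *Let $\Omega$ be any rounded wedge of opening $\theta\in(\pi,5\pi/4)$. For every sufficiently large $\Lambda$ there is a D-solution $u\in C^\infty(\overline\Omega)$ satisfying (1.4). If $\mathbb R^2\setminus\Omega$ is convex, its vorticity does not change sign.*

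A direct cut-off of the energy identity requires decay of order $|x|^{-1/3}$. The next result needs less.

**Theorem 1.3 (Rigidity).** *A D-solution vanishes identically in each of the following cases:*

1. *$\Omega=\Omega_\theta$ with $\theta<\pi$;*
2. *$\Omega=\Omega_\theta$ and $u=O(|x|^{-1/5})$ at infinity;*
3. *$\Omega$ is a rounded wedge, $u=O(|x|^{-1/5})$ at infinity, and the vorticity does not change sign outside some disc.*

The failure of the Liouville property does not depend on slip. Consider a metric $dR^2+J(R)^2d\varphi^2$, with $\varphi\in\mathbb R/2\pi\mathbb Z$, and the Navier–Stokes system in the form of Ebin and Marsden [5],

$$
-2\operatorname{div}Du+\nabla_uu+\nabla p=0,\qquad \operatorname{div}u=0. \tag{1.5}
$$

Where the metric is flat, this is the usual system.

**Theorem 1.4 (Cones).** *In each of the following cases, (1.5) has a continuum of smooth solutions with $\nabla u\in L^2$ and $|u|\to0$ at infinity:*

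1. *on the exterior domain $\{R>1\}$ of the flat cone $J=(1+\mu)R$, where $0<\mu<\mu_0$, with $u=0$ on $\{R=1\}$;*
2. *on all of $\mathbb R^2$, if the metric is smooth and $J'=1+\mu$ for large $R$, where $0<\mu<1/4$.*

**Remark 1.5.**

- Let $\Omega$ be a rounded wedge with convex complement. By Theorems 1.2 and 1.3, a nonzero D-solution with vorticity of one sign and $u=O(|U|)$ exists *if and only if* $\theta<5\pi/4$. The exponent $1/5$ in Theorem 1.3(3) is therefore optimal.
- By scaling, the solutions in Theorem 1.1 can have arbitrarily small Dirichlet integral.
- Theorem 1.4(1) answers Amick's question negatively on cones arbitrarily close to the plane. In Theorem 1.4(2) one may take $1\le J'\le1+\mu$. Hence the theorem of [8] fails for metrics whose bi-Lipschitz distortion from the Euclidean metric is arbitrarily close to one.
- We do not settle the exterior problem in the plane itself. For exact wedges with $\theta\ge(1+\mu_0)\pi$ we prove only Theorem 1.3(2).

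### 1.3. Outline

Section 2 contains preliminaries. In Section 3 we state existence results for a regular and a singular problem in the half-plane, and deduce Theorems 1.1, 1.2 and 1.4. The barrier is constructed in Section 4. The two half-plane problems are solved in Sections 5 and 6. Theorem 1.3 is proved in Section 7.

## 2. Preliminaries

Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Put

$$
\chi_R(x)=\chi\Big(\frac{|x|}{2R}\Big),\qquad \Sigma_R=\Omega\cap\{R<|x|<2R\},\qquad \Sigma_R^*=\Omega\cap\{R/2<|x|<4R\}.
$$

In a rounded wedge these sets are used only for large $R$. We freely use the maximum principle, solvability and local regularity theory for scalar elliptic equations [7, Chapters 6, 8, 9].

### 2.1. Hardy's inequality

Every $u\in\mathcal D(\Omega)$ has the form $u=\nabla^\perp\psi$ with $\psi=0$ on $\partial\Omega$. We call $\omega=\Delta\psi$ its vorticity. A weighted version of the next inequality for convex wedges is [2, Lemma 2.2].

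**Lemma 2.1.** *For $u\in\mathcal D(\Omega)$,*

$$
\int_{\Sigma_R}\big(R^{-2}|u|^2+R^{-4}\psi^2\big)\le C\int_{\Sigma_R}|\nabla u|^2 .
$$

*Proof.* The normals $n_0,n_\theta$ of the two straight walls are linearly independent. On each circular arc, each of $u\cdot n_0$, $u\cdot n_\theta$ and $\psi$ vanishes at an endpoint. Apply Poincaré's inequality in the angle. ∎

Consequently $\nabla^\perp(\chi_R\psi)\to u$ in the Dirichlet norm as $R\to\infty$. Also, $\mathcal D(\Omega)$ contains no nonzero rigid motion. Together these facts show that the Stokes problem has only the zero solution in $\mathcal D(\Omega)$.

In $\Omega_\theta$ we moreover have $\nabla^\perp(\chi_R\psi)\to0$ in $H^1$ as $R\to0$. It therefore suffices to check (1.3) for test fields that vanish near the tip.

In the other direction, the local $H^2$ estimate for the Laplacian gives

$$
\int_{\Sigma_R}|\nabla u|^2\le C\int_{\Sigma_R^*}\big(\omega^2+R^{-2}|u|^2\big). \tag{2.1}
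$$

The same estimate holds on the annuli of a flat cone.

### 2.2. Conformal variables

Orient $\partial\Omega$ with $\Omega$ on the left. Let $n$ point inward, and define the curvature by $\partial_\tau\tau=kn$. Differentiating $u\cdot n=0$ gives $2\tau\cdot(Du)n=\omega+2k\,u\cdot\tau$. As in [4], the stress condition thus becomes $\omega=-2k\,\partial_n\psi$.

On a surface of Gauss curvature $K$, Bochner's formula gives $2\operatorname{div}Du=\nabla^\perp\omega+2Ku$. The curl of (1.5) is therefore

$$
\Delta\omega+2\operatorname{div}(K\nabla\psi)=u\cdot\nabla\omega.
$$

Let $H=\{\zeta=\xi+i\eta=re^{i\vartheta}:\eta>0\}$. For a metric $\rho|d\zeta|^2$ on $H$, these equations take the form

$$
\begin{aligned}
\Delta\psi&=\rho\omega,\qquad L_\psi\omega=-2\operatorname{div}(K\nabla\psi)&&\text{in }H,\\
\psi&=0,\qquad\ \ \ \ \ \omega=g\psi_\eta&&\text{on }\partial H,
\end{aligned}\tag{2.2}
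$$

where all derivatives are Euclidean and

$$
L_\psi=\Delta-\psi_\eta\partial_\xi+\psi_\xi\partial_\eta .
$$

For a conformal map $f:H\to\Omega$ we have $\rho=|f'|^2$, $K=0$ and $g=-2(k\circ f)/|f'|$. In all cases $|u|=\rho^{-1/2}|\nabla\psi|$, and the squared $L^2$ norm of the vorticity is $\int_H\rho\omega^2$.

Suppose $\phi\in L^q_{\rm loc}(\overline H)$ with $q>2$, and $\int_H|\phi|/(1+r)<\infty$. Define

$$
\mathcal G\phi(\zeta)=\frac1{2\pi}\int_H\log\frac{|\zeta-\zeta'|}{|\zeta-\overline{\zeta'}|}\,\phi(\zeta')\,d\zeta',\qquad
\mathcal I\phi(\zeta)=\int_H\frac{|\phi(\zeta')|}{|\zeta-\zeta'|}\,d\zeta' .
$$

Then $\mathcal G\phi\in W^{2,q}_{\rm loc}(\overline H)$ vanishes on $\partial H$, and

$$
\Delta\mathcal G\phi=\phi,\qquad |\nabla\mathcal G\phi|\le\pi^{-1}\mathcal I\phi.
$$

### 2.3. Isolated boundary singularities

Put $P=\eta/r^2$. The following lemma is an application of the Bers–Vekua similarity principle [15].

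**Lemma 2.2.** *Let $q>2$ and $b\in L^q(H\cap\{r<1\})$. Let $w\in W^{2,q}_{\rm loc}(\overline H\cap\{0<r<1\})$ solve $\Delta w=b\cdot\nabla w$ and vanish on the real axis. Assume $|\nabla w|=o(r^{-3})$ as $r\to0$. Then, as $r\to0$, either $w\to0$ or $w=(\beta+o(1))P$ with $\beta\ne0$.*

*Proof.* Extend $w$ oddly and set $Y=w_\xi-iw_\eta$. In the punctured disc we have $\partial_{\bar\zeta}Y=\tilde bY$ for some $\tilde b\in L^q$. Choose a continuous $s\in W^{1,q}$ with $\partial_{\bar\zeta}s=\tilde b$ and $s(0)=0$. Then $e^{-s}Y$ is holomorphic in the punctured disc and is $o(r^{-3})$.

If it is bounded, then $w\to0$. Otherwise $Y=(c+o(1))\zeta^{-j}$ with $c\neq0$ and $j\in\{1,2\}$. Since $Y$ is imaginary on the real axis, $c=-i\beta$ with $\beta$ real. Hence

$$
\partial_\vartheta w=-\operatorname{Im}(\zeta Y)=r^{1-j}\big(\beta\cos((j-1)\vartheta)+o(1)\big).
$$

The case $j=1$ contradicts $w=0$ at $\vartheta=0,\pi$. For $j=2$, integrate from the nearer of these two rays. ∎

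## 3. Proof of the existence theorems

Both problems below produce solutions with

$$
\int_H\rho\omega^2<\infty,\qquad \nabla\psi\to e_2=(0,1)\quad\text{as }r\to\infty. \tag{3.1}
$$

### 3.1. The regular problem

Here vorticity is created by the curvature of the wall or of the surface. The parameter $\ell$ is a Reynolds number.

**Proposition 3.1.** *Let $0<\mu<1/4$. Let $\rho_0,K_0\in C^\infty(\overline H)$ and $g_0\in C^\infty(\mathbb R)$, with $0<\rho_0\le C(1+r)^{2\mu}$. Assume that $K_0$ and $g_0$ vanish for $r\ge1$, and that one of them is identically zero. Set*

$$
\rho=\rho_0(\zeta/\ell),\qquad K=\ell^{-2}K_0(\zeta/\ell),\qquad g=\ell^{-1}g_0(\xi/\ell).
$$

*For all large $\ell$, problem (2.2) has a solution in $C^\infty(\overline H)$ satisfying (3.1). If $K_0=0$ and $g_0\ge0$, then $\omega\ge0$.*

### 3.2. The singular problem

Here vorticity is created at a tip ($a=0$) or on a small no-slip obstacle ($a>0$). The small parameter is $\mu$.

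**Proposition 3.2.** *There is $\mu_0\in(0,1/8)$ with the following property. Let $0<\mu<\mu_0$, $\rho=r^{2\mu}$ and $0\le a\le2^{-1/\mu}$. Then there are $\psi,\omega$ satisfying (3.1) such that:*

1. *they are smooth in $\overline H\cap\{r>a\}$ and solve (2.2) there with $K=g=0$;*
2. *$\psi\in W^{2,q}_{\rm loc}(\overline H)$ for $2<q<2/(1-2\mu)$;*
3. *$\psi$ and $\nabla\psi$ vanish on $\{r\le a\}$.*

### 3.3. Proofs of Theorems 1.1, 1.2 and 1.4

In each case $\rho\asymp r^{2\mu}$ at infinity. Thus (3.1) gives $|u|\asymp R^{-\mu/(1+\mu)}$ at large distance $R$. Summing (2.1) over dyadic $R$ shows that the Dirichlet integral converges at infinity.

*Proof of Theorem 1.1.* Apply Proposition 3.2 with $a=0$, and use $f(\zeta)=\zeta^{1+\mu}/(1+\mu)$. By Morrey's embedding, $|\nabla\psi|\le Cr^{3\mu/2}$ near $0$. Hence $|u|\le Cr^{\mu/2}$, which is a positive power of $|x|$. Now (2.1) gives $\nabla u\in L^2$ near the tip as well.

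The wedge is simply connected, so the vorticity equation yields a pressure. Thus (1.1) holds classically away from the tip, and (1.3) follows from Section 2.1. Property (3.1) gives (1.4) for one $\Lambda>0$. The scaling $u\mapsto\lambda u(\lambda\,\cdot)$ multiplies $\Lambda$ by $\lambda^{\pi/\theta}$. ∎

*Proof of Theorem 1.2.* Let $f:H\to\Omega$ be conformal with $f(\infty)=\infty$. Normalize it so that the curved part of the boundary lies in $f([-1,1])$. The map is smooth up to the boundary, with $f'\ne0$. Schwarz reflection at infinity gives

$$
f^{\pi/\theta}=c\zeta+c_0+c_1\zeta^{-1}+\cdots,\qquad c>0.
$$

Hence $\rho_0=|f'|^2\asymp(1+r)^{2\mu}$.

Apply Proposition 3.1 with $K_0=0$ and $g_0=-2(k\circ f)/|f'|$. Its data are those of the map $\ell f(\zeta/\ell)$ onto $\ell\Omega$. By scaling, $u=\nabla^\perp[\psi(\ell f^{-1})]$ solves (1.1) in $\Omega$. It satisfies (1.4) with $\Lambda=\ell/c$. If the complement is convex, then $k\le0$, so $g_0\ge0$ and $\omega\ge0$. ∎

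*Proof of Theorem 1.4.* For (1), apply Proposition 3.2 with $0<a\le2^{-1/\mu}$. Up to a dilation, $\{r>a\}$ with the metric $r^{2\mu}|d\zeta|^2$ is the given exterior domain.

For (2), the coordinate $r=\exp\int dR/J$ puts the metric in the form $\rho_0|d\zeta|^2$. Here $\rho_0$ is smooth, positive and radial, and equals $cr^{2\mu}$ for large $r$. Choose the constant of integration so that the Gauss curvature $K_0$ vanishes for $r\ge1$. Then apply Proposition 3.1 with $g_0=0$.

In both cases extend $\psi$ and $\omega$ oddly in $\eta$. The extensions are locally $W^{2,\infty}$ in the open fluid domain and solve the equations almost everywhere, so they are smooth.

The one-form dual to $2\operatorname{div}Du-\nabla_uu$ is closed and invariant under reflection. Reflection reverses the circles $\{r=\text{const}\}$, so the period of this form vanishes. The pressure is therefore single-valued. In (1), $u$ is $H^1$ up to the circle and has zero trace. It is smooth up to the circle by the usual no-slip regularity theory [6].

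Finally, dilate back to the given metric. The leading coefficient of $\psi$ at infinity is then proportional to $a$ in (1) and to $\ell$ in (2). Different parameters thus give different solutions. ∎

## 4. A barrier for the vorticity

Fix $\mu\in(0,1/4)$ and $\alpha\in(3/4+\mu,1)$, and put $\gamma=\alpha-2\mu-1/2>0$. Constants in this section depend only on $\mu$ and $\alpha$.

### 4.1. Construction

Let $\mathcal AT=T''+\frac s2T'+\alpha T$, and consider

$$
T_0=se^{-s^2/4},\qquad T_1=(1+s^2)^{-2}.
$$

We have $\mathcal AT_0=-(1-\alpha)T_0$. The quotient $\mathcal AT_1/T_1$ tends to $\alpha-4$ at $0$ and to $\alpha-2$ at $\infty$. Hence $\mathcal AT_1\le-T_1$ outside a compact subset of $(0,\infty)$. For a small fixed $\epsilon>0$, the function $T=T_0+\epsilon T_1$ therefore satisfies, on $[0,\infty)$,

$$
\mathcal AT\le-\tfrac{1-\alpha}2\,T,\qquad T\asymp(1+s)^{-4},\qquad (1+s)|T'|+(1+s)^2|T''|\le CT. \tag{4.1}
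$$

Fix a smooth function $t_0$ with $t_0(\xi)=\xi$ for $\xi\ge0$, $t_0=0$ for $\xi\le-1$, and $|t_0|\le1$ in between. For parameters $A\ge\ell\ge8$ define

$$
t=A+t_0(\xi),\qquad E(\xi)=\frac1{1+e^{-\xi/\ell}},\qquad W(\xi,y)=t^{-\alpha}\,T\Big(\frac{y+1}{\sqrt t}\Big),
$$

$$
B_\psi=E(\xi)W(\xi,\psi),\qquad B=E(\xi)W(\xi,\eta).
$$

By (4.1) there is $C_1\ge1$ such that

$$
C_1^{-1}B\le B_\psi\le C_1B\qquad\text{whenever }|\psi-\eta|\le\tfrac12(\eta+1). \tag{4.2}
$$

**Lemma 4.1.** *There are $\delta\in(0,1/8)$ and $C_0\ge1$ with the following property. Let $A\ge C_0\ell$, and let $\psi\in W^{2,q}_{\rm loc}(H)$ with $q>2$ and $\psi\ge-1$. At almost every point where*

$$
|\nabla\psi-e_2|\le\delta,\qquad|\Delta\psi|\le\delta t^{-1/2}, \tag{4.3}
$$

*we have*

$$
L_\psi B_\psi\le-\frac1{16\ell}\mathbf 1_{\{\xi\le\ell\}}B_\psi .
$$

*Proof.* The drift in $L_\psi$ annihilates $\psi$. Therefore

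$$
L_\psi[W(\xi,\psi)]=W_{\xi\xi}+2\psi_\xi W_{\xi y}+|\nabla\psi|^2W_{yy}+\Delta\psi\,W_y-\psi_\eta W_\xi .
$$

From (4.1),

$$
t^{1/2}|W_y|+t\big(|W_\xi|+|W_{yy}|\big)+t^{3/2}|W_{\xi y}|\le CW,\qquad |W_{\xi\xi}|\le C\big(t^{-2}+|t''|t^{-1}\big)W .
$$

For $\xi\ge0$ we have $t''=0$ and $W_{yy}-W_\xi=t^{-\alpha-1}\mathcal AT$. Thus

$$
L_\psi[W]\le\Big(-\frac{1-\alpha}2+C\delta+CA^{-1/2}\Big)\frac Wt\le0
$$

if $\delta$ is small and $C_0$ is large. For $\xi<0$ the same derivative bounds give $L_\psi[W]\le CW/A$.

Since $|E''|\le E'/\ell$, we obtain

$$
\begin{aligned}
L_\psi B_\psi&=E\,L_\psi[W]+2E'(W_\xi+\psi_\xi W_y)+(E''-\psi_\eta E')W\\
&\le E\,L_\psi[W]+\big(CA^{-1/2}+\ell^{-1}+\delta-1\big)E'W\\
&\le E\,L_\psi[W]-\tfrac12E'W .
\end{aligned}
$$

For $\xi\le\ell$ we have $E'=E(1-E)/\ell\ge E/(4\ell)$. It remains to enlarge $C_0$ so that $C/A\le1/(16\ell)$. ∎

### 4.2. The velocity induced by the wake

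The next lemma is where $\mu<1/4$ is used.

**Lemma 4.2.** *Let $\phi=(1+r)^{2\mu}B$. Then $\int_H\phi B<\infty$ and, uniformly in $A$ and $\ell$,*

$$
\phi\le Ct^{-1/2},\qquad \mathcal I\phi\le C(1+r)^{-\gamma/2}.
$$

*Proof.* Put $\sigma=A+|\xi|$. For $\xi\ge0$ we have $t=\sigma$. For $\xi<0$ we have $t\asymp A$ and $E\le e^{-|\xi|/A}\le A/\sigma$. In both cases

$$
B\le C\sigma^{-\alpha}(1+\eta/\sqrt\sigma)^{-4}.
$$

Since $1+r\le\sigma(1+\eta/\sqrt\sigma)$, it follows that

$$
\phi\le C\sigma^{-1/2-\gamma}(1+\eta/\sqrt\sigma)^{-3}.
$$

This gives the pointwise bound. It also gives

$$
\int_H\phi B\le C\int_{\mathbb R}\sigma^{2\mu-2\alpha+1/2}\,d\xi<\infty.
$$

To estimate $\mathcal I\phi$, use $|\zeta-\zeta'|\ge|\xi-\xi'|^{1-\gamma/2}|\eta-\eta'|^{\gamma/2}$ together with

$$
\int_0^\infty\lambda^{-1}(1+\eta'/\lambda)^{-3}|\eta-\eta'|^{-\gamma/2}\,d\eta'\le C(\lambda+\eta)^{-\gamma/2},\qquad\lambda>0.
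$$

We find

$$
\mathcal I\phi\le C(1+\eta)^{-\gamma/2}\int_{\mathbb R}\frac{(1+|\xi'|)^{-\gamma}}{|\xi-\xi'|^{1-\gamma/2}}\,d\xi'\le C(1+\eta)^{-\gamma/2}(1+|\xi|)^{-\gamma/2}. \qquad ∎
$$

## 5. Proof of Proposition 3.1

Take $A=C_0\ell$ if $K_0=0$, and $A=\ell^2$ otherwise. Constants below do not depend on $\ell$. We have $B\ge cA^{-\alpha}$ for $|\xi|\le\ell$ and $\eta\le\sqrt A$. Hence, in both cases,

$$
|g|\le\varepsilon B(\cdot,0),\qquad \ell\big(|\nabla K|+t^{-1/2}|K|\big)\le\varepsilon B,\qquad \varepsilon:=CA^{\alpha-1}. \tag{5.1}
$$

Note that $\varepsilon\to0$ as $\ell\to\infty$. Equip $C(\overline H)$ with locally uniform convergence, and consider the closed convex set

$$
\mathcal C=\{\omega\in C(\overline H):|\omega|\le64C_1^2\varepsilon B\}.
$$

For $\omega\in\mathcal C$ put $\psi=\eta+\mathcal G(\rho\omega)$. Since $\rho\le C(1+r)^{2\mu}$, Lemma 4.2 gives

$$
|\nabla\psi-e_2|\le C\varepsilon(1+r)^{-\gamma/2},\qquad|\Delta\psi|\le C\varepsilon t^{-1/2}. \tag{5.2}
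$$

For large $\ell$, (4.2) and (4.3) therefore hold throughout $H$.

Now consider the linear problem

$$
L_\psi\tilde\omega=S:=-2\operatorname{div}(K\nabla\psi)\quad\text{in }H,\qquad\tilde\omega=g\psi_\eta\quad\text{on }\partial H.
$$

By (5.1),

$$
|S|\le4C_1\varepsilon\ell^{-1}\mathbf 1_{\{\xi\le\ell\}}B_\psi,\qquad |g\psi_\eta|\le2C_1\varepsilon B_\psi.
$$

Solve this problem on large half-discs, with zero data on the arc. By Lemma 4.1, the solutions are bounded in absolute value by $64C_1\varepsilon B_\psi$. A subsequence converges to a solution $\tilde\omega\in\mathcal C$. It is the only solution in $\mathcal C$, by the maximum principle and because $B\to0$ at infinity.

The boundary data are uniformly Hölder continuous. Local estimates therefore show that the map $\omega\mapsto\tilde\omega$ has relatively compact range. If $\omega_j\to\omega$ in $\mathcal C$, then $\nabla\psi_j$ and $\Delta\psi_j$ converge locally uniformly, by dominated convergence and local Hölder bounds. Compactness and uniqueness then give $\tilde\omega_j\to\tilde\omega$. The Schauder–Tychonoff theorem provides a fixed point.

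The fixed point solves (2.2), and it is smooth by elliptic bootstrapping. Property (3.1) follows from (5.2) and Lemma 4.2. If $K=0$ and $g\ge0$, then $\omega\ge0$ by the maximum principle, since $\psi_\eta>0$. ∎

## 6. Proof of Proposition 3.2

We apply Section 4 with $1/8$ in place of $\mu$, and with $\alpha=15/16$, $\ell=8$ and $A=8C_0$. All constants below are independent of $\mu$ and $a$. Since $a\le2^{-1/\mu}$, taking $\mu$ small also makes $a$ small.

We look for the vorticity in the form

$$
\omega=F(\chi P+\chi h+v)\quad\text{for }r>a,\qquad\omega=0\quad\text{for }r\le a, \tag{6.1}
$$

where $\chi=\chi(r)$. The unknown is $v$. The number $F$ and the harmonic function $h$ will be chosen so that the fluid is at rest on $\{r\le a\}$. Unmarked integrals are over $H\cap\{r>a\}$.

### Step 1: A barrier near the origin

Put

$$
d=1-\frac ar,\qquad Z=r^{-1/2}d^{3/4}\sin\Big(\frac{2\vartheta}3+\frac\pi6\Big),\qquad Q=r^{-5/2}d^{-5/4}.
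$$

The sine lies in $[1/2,1]$. Let $m=d^{3/4}$, and let dots denote $r\partial_r$. Then $\dot m\ge0$ and $\ddot m\le-\frac3{16}d^{-5/4}(1-d)^2$. Hence

$$
\Delta Z=r^{-5/2}\sin\Big(\frac{2\vartheta}3+\frac\pi6\Big)\Big(\ddot m-\dot m-\frac7{36}m\Big)\le-\frac3{64}Q.
$$

Also $\Delta P=0$, and $|\nabla Z|+|\nabla P|\le Cr^{1/2}Q$ for $r<1$. We can thus fix $r_0\le1/2$ and $C_2$ such that, whenever $|\nabla\psi|\le10$ and $a\le r_0/2$,

$$
L_\psi(\chi Z)+|L_\psi(\chi P)|\le
\begin{cases}-Q/30,&a<r\le r_0,\\ C_2-1,&r_0<r<1.\end{cases} \tag{6.2}
$$

Choose $N$ with $NB\ge16\ell C_1C_2$ for $r\le1$. Then choose $C_3\ge1$ with $Z+C_1NB\le C_3Z$ on $\{r=r_0\}$. Define

$$
V=\begin{cases}C_3Z,&a<r\le r_0,\\ \chi Z+C_1NB,&r>r_0,\end{cases}
\qquad \mathcal C=\{v\in C(\overline H\cap\{r>a\}):|v|\le V\}.
$$

We again use locally uniform convergence. Lemma 4.2 at $\zeta=0$ gives $\int\rho V/r\le C$. Fix $v\in\mathcal C$.

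### Step 2: The choice of $h$ and $F$

If $a=0$, set $h=0$. If $a>0$, put $Y_j=(a/r)^j\sin j\vartheta$ and

$$
h=-\sum_{j\ge2}\frac{\int\rho vY_j}{\int\rho\chi Y_j^2}\,Y_j .
$$

The denominators are at least $ca^{2+2\mu}/j$. The numerators are at most

$$
Ca^{3/2+2\mu}\int_1^\infty y^{1/2+2\mu-j}(1-1/y)^{3/4}\,dy+C(a/r_0)^j\le Ca^{3/2+2\mu}j^{-7/4}
$$

in absolute value. The coefficients are therefore $O(a^{-1/2}j^{-3/4})$. Summing the series gives

$$
|h|\le Ca^{3/2}r^{-2}d^{-1/4},\qquad|\nabla h|\le Ca^{3/2}r^{-3}d^{-5/4}.
$$

Since $h$ is harmonic, it follows that

$$
|h|\le Cr^{-1/2}d^{-1/4},\qquad\text{and}\qquad |L_\psi(\chi h)|\le CaQ\quad\text{if }|\nabla\psi|\le10. \tag{6.3}
$$

Next, since $a^{2\mu}\le1/4$, we have for small $\mu$

$$
\int\rho P(\chi P+v)=\frac{\pi}{4\mu}(1-a^{2\mu})+O(1)\ge\frac\pi{8\mu}.
$$

Define $F=\pi\big/\int\rho P(\chi P+v)$, so that $0<F\le8\mu$. By orthogonality in $\vartheta$, the function (6.1) satisfies

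$$
\int\rho\omega P=\pi,\qquad\text{and, if }a>0,\qquad\int\rho\omega\,r^{-j}\sin j\vartheta=0\quad(j\ge2). \tag{6.4}
$$

Set $\psi=\eta+\mathcal G(\rho\omega)$. Near the origin, $\rho\omega\in L^q$ for $q<2/(1-2\mu)$. This gives assertion (2). Moreover $\psi_\xi(0)=0$ and

$$
\psi_\eta(0)=1-\frac1\pi\int\rho\omega P=0.
$$

For $r<r'$, the kernel of $\mathcal G$ equals

$$
-\frac1\pi\sum_{j\ge1}\frac1j\Big(\frac r{r'}\Big)^j\sin j\vartheta\,\sin j\vartheta'.
$$

If $a>0$, (6.4) therefore gives $\psi=0$ for $r<a$. This proves assertion (3) in both cases.

### Step 3: Bounds on the drift

By the rearrangement inequality,

$$
\mathcal I(\rho\chi P)\le\int_{|\zeta'|<1}|\zeta'|^{2\mu-2}\,d\zeta'=\frac\pi\mu.
$$

Since $\rho\chi P\le r^{-1}\mathbf 1_{\{r<1\}}$, we also have $\mathcal I(\rho\chi P)\le C/r$. The remaining terms satisfy

$$
\rho|\chi h+v|\le Cr^{-1/2}d^{-1/4}\mathbf 1_{\{a<r<1\}}+C(1+r)^{1/4}B.
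$$

The first term on the right is bounded in $L^3$ uniformly in $a$. The second is covered by Lemma 4.2. Consequently,

$$
\begin{aligned}
|\nabla\psi-e_2|&\le\min\{8,C\mu/r\}+C\mu(1+r)^{-\gamma/2},\\
|\Delta\psi|&\le C\mu\big(r^{-1}d^{-1/4}\mathbf 1_{\{a<r<1\}}+t^{-1/2}\big).
\end{aligned}\tag{6.5}
$$

For small $\mu$ this gives $|\nabla\psi-e_2|\le9$, so (6.2) and (6.3) apply. For $a<r<1/20$ we then have $|\psi|\le1/2$, and

$$
|L_\psi B_\psi|\le C(1+|\Delta\psi|)\le Cr^{3/2}Q .
$$

Fix $r_1\le\min\{r_0,1/20\}$, independent of $\mu$, $a$ and $v$, so that

$$
N|L_\psi B_\psi|\le Q/60\qquad\text{for }a<r<r_1. \tag{6.6}
$$

Finally, take $\mu_0$ so small that $a\le r_1/2$ and that (6.5) implies (4.3) for $r\ge r_1$. Integration along vertical segments gives $|\psi-\eta|\le\delta\eta+9r_1$. Hence (4.2) holds.

### Step 4: The fixed point

Let $S=-L_\psi(\chi P+\chi h)$. After reducing $\mu_0$ once more, (6.2) and (6.3) give

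$$
L_\psi(\chi Z)+|S|\le
\begin{cases}-Q/60,&a<r\le r_0,\\ C_2,&r_0<r<1,\\0,&r\ge1.\end{cases} \tag{6.7}
$$

It follows that

$$
L_\psi(\chi Z+NB_\psi)\le-|S|\qquad\text{for }r>a.
$$

Indeed, for $r<r_1$ we use (6.6). For $r\ge r_1$ we use Lemma 4.1 and the choice of $N$.

Solve $L_\psi v_j=S$ in $H\cap\{a+1/j<r<j\}$ with zero boundary values. Comparison gives $|v_j|\le\chi Z+C_1NB$. By (6.7) and the choice of $C_3$, a second comparison in $\{r<r_0\}$ gives $|v_j|\le C_3Z$ there. A subsequence thus converges to some $\tilde v\in\mathcal C$ that solves $L_\psi\tilde v=S$ and vanishes on the real axis.

This solution is unique in $\mathcal C$. The difference $w$ of two solutions tends to zero at infinity. If $a>0$, it also tends to zero on $\{r=a\}$, because $V$ does. If $a=0$, then $w=O(r^{-1/2})$, and scaled local estimates give $\nabla w=O(r^{-3/2})$. Lemma 2.2 then shows that $w\to0$ at the origin. In either case the maximum principle gives $w=0$.

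By local estimates, the map $v\mapsto\tilde v$ has relatively compact range. By dominated convergence, $F$, $h$, $\nabla h$ and $\nabla\psi$ depend continuously on $v$. As in Section 5, the map is therefore continuous and has a fixed point.

For this fixed point, $L_\psi\omega=0$ in $\{r>a\}$ and $\omega=0$ on the real axis. Elliptic regularity gives assertion (1). The function $\rho\omega^2$ is integrable on $\{r<1\}$ by (6.3) and because $\mu>0$. Lemma 4.2 and (6.5) complete the proof of (3.1). ∎

## 7. Proof of Theorem 1.3

Reflection across a straight wall preserves (1.3). Hence D-solutions are smooth up to such walls, and $\omega=0$ on them. We will also use the identity $u\cdot\nabla u=\nabla|u|^2/2-\omega\nabla\psi$. For a test field $v=\nabla^\perp\phi$, it turns (1.3) into

$$
2\int_\Omega Du:Dv=-\int_\Omega\omega\,u\cdot\nabla\phi. \tag{7.1}
$$

### 7.1. The sign of the vorticity

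**Lemma 7.1.** *The vorticity of a D-solution in $\Omega_\theta$ does not change sign. If $\theta<\pi$, it is zero.*

*Proof.* By Lemma 2.1, the fields $Ru(R\,\cdot)$ are bounded in $H^1(\Sigma_1^*)$ for $R\le1$. Local estimates for $\Delta\omega=u\cdot\nabla\omega$ therefore give

$$
\sup_{\Sigma_R}\big(R|\omega|+R^2|\nabla\omega|\big)\le C\|\omega\|_{L^2(\Sigma_R^*)}\to0\qquad(R\to0).
$$

Pass to the variable $\zeta$ given by $x=f(\zeta)=\zeta^{1+\mu}$, where now $\mu=\theta/\pi-1\in(-1,1)$. Then

$$
\omega=o(r^{-1-\mu}),\qquad |\nabla_\zeta\omega|=o(r^{-2-\mu}).
$$

Near the tip, $u$ belongs to every $L^s$ with $s<\infty$. Hence, for $q>2$ close to $2$,

$$
\int_{r<1}|\nabla_\zeta\psi|^q\,d\zeta=\int_{|x|<1}|u|^q\,|f'\circ f^{-1}|^{q-2}\,dx<\infty.
$$

Lemma 2.2 applies. Either $\omega\to0$ at the tip, or $\omega$ has a strict sign near it. If $\mu<0$, only the first alternative is possible.

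It remains to show that $\limsup_{x\to0}\omega\le0$ implies $\omega\le0$; the same argument applies to $-\omega$. We use a convex function of linear growth, as in [8]. For $\epsilon>0$ let

$$
G(y)=\big(1+(y-\epsilon)_+^2\big)^{1/2}-1.
$$

Then $G(\omega)$ vanishes near the tip and near the walls, and $0\le G(y)\le\min\{|y|,y^2\}$. By Lemma 2.1, for $R\ge1$,

$$
\int\chi_RG''(\omega)|\nabla\omega|^2=\int G(\omega)\big(\Delta\chi_R+u\cdot\nabla\chi_R\big)\le C\int_{\Sigma_R}|\nabla u|^2.
$$

The right-hand side tends to zero as $R\to\infty$. Thus $(\omega-\epsilon)_+$ is constant, hence zero. ∎

If $\theta<\pi$, the right-hand side of (7.1) vanishes. Then $u$ solves the Stokes problem, and $u=0$ by Section 2.1. This proves case (1).

### 7.2. The energy flux

In cases (2) and (3), the following hold outside a disc: the walls are straight, $\omega$ has one sign, and $|u|\le C|x|^{-1/5}$. We test with a truncated stream function, a device also used in [14]. The sign of $\omega$ supplies the two estimates needed to reach the exponent $1/5$.

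For large $R$ let $\kappa\ge0$ be a radial cut-off that equals $1$ on $\Sigma_R$, vanishes outside $\Sigma_R^*$, and satisfies $|\nabla\kappa|\le C/R$. Integration by parts gives

$$
\int\kappa|\omega|=\Big|\int\kappa\Delta\psi\Big|\le\int|\nabla\kappa||u|+\int_{\partial\Omega}\kappa|u|\le CR^{4/5}. \tag{7.2}
$$

For $s>0$, test $\Delta\psi=\omega$ with $\kappa\max\{-2s,\min\{\psi,2s\}\}$. This yields

$$
\int_{\Sigma_R\cap\{|\psi|<2s\}}|u|^2\le CsR^{4/5}.
$$

For large $s$, the set $\{|\psi|>s\}$ avoids any prescribed disc. Using $|u|^2\le CR^{-2/5}$ on $\Sigma_R$ and summing over dyadic annuli, we obtain

$$
\int_{\{|x|<2R,\ s<|\psi|<2s\}}|u|^4\le CsR^{2/5}. \tag{7.3}
$$

Choose $\Theta\in C_c^\infty(-2,2)$ with $\Theta(y)=y$ for $|y|\le1$. In (7.1) take

$$
\phi=\chi_R\,s\,\Theta(\psi/s),\qquad s=\epsilon R^{2/5},
$$

with $\epsilon>0$ fixed and $R$ large. Since $u\cdot\nabla\psi=0$, estimate (7.2) bounds the right-hand side of (7.1) by

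$$
CsR^{-6/5}\int_{\Sigma_R}|\omega|\le C\epsilon .
$$

On the left-hand side, $Dv=\chi_R\Theta'(\psi/s)Du+\mathcal E$, where

$$
|\mathcal E|\le Cs^{-1}|u|^2\mathbf 1_{\{|x|<2R,\ s<|\psi|<2s\}}+CR^{-6/5}\mathbf 1_{\Sigma_R}.
$$

By (7.3),

$$
\int|Du||\mathcal E|\le C\epsilon^{-1/2}\|\nabla u\|_{L^2(\{|\psi|>s\})}+CR^{-1/5}\|\nabla u\|_{L^2}\to0\qquad(R\to\infty).
$$

Finally, $\chi_R\Theta'(\psi/s)\to1$ boundedly. Hence $\int|Du|^2\le C\epsilon$, with $C$ independent of $\epsilon$. So $u$ is a rigid motion that tends to zero at infinity, and $u=0$. ∎
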